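\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,hypertexnames=false]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\Crefname{claim}{Claim}{Claims}

\newcommand{\tO}{\widetilde O}
\newcommand{\Epred}{\widetilde E}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\SweepSort}{\mathsf{SweepSort}}
\newcommand{\PredictionSort}{\mathsf{PredictionSort}}

\title{\textbf{Generalized Sorting via Two Random Samples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\setlength{\parskip}{0.2cm}
In \emph{generalized sorting}, the items to be sorted are the $n$ vertices of a
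known graph, and only adjacent vertices can be compared. Behnezhad and Ferrante
recently showed that $O(n^{4/3}\log^{4/3}n)$ comparisons suffice in randomized
polynomial time. More elaborate algorithms now achieve near-linear bounds.

We give a short, elementary proof of their theorem, with the slightly better bound
$O(n^{4/3}\log n)$. Each round of our algorithm queries two uniform samples of
edges, sorts the answers topologically, and makes one greedy pass to predict the
directions of other edges. The analysis is one union bound for each sample. The
wrong predictions are then repaired by the algorithm of Lu, Ren, Sun, and Zhang,
which we also prove, so the paper uses no black box.
\end{abstract}

\section{Introduction}

An instance of \emph{generalized sorting} \cite{HKK} is a simple undirected graph
$G=(V,E)$ with $n$ vertices and $m$ edges, together with a hidden total order
$\prec$ on $V$. The algorithm sees $G$, and it can query an edge to learn which
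endpoint is smaller. Any two vertices that are consecutive in $\prec$ are promised
to be adjacent, so the edge directions determine the order. We want to find the
order with few queries.

\paragraph{Background:}
Huang, Kannan, and Khanna \cite{HKK} solved the problem with $\tO(n^{3/2})$
queries. Lu, Ren, Sun, and Zhang \cite{LRSZ} showed that $O(n\log n+w)$ queries
are enough when every edge comes with a predicted direction and $w$ of these are
wrong. Kuszmaul and Narayanan \cite{KN} built on this to obtain $\tO(\sqrt{mn})$.

Behnezhad and Ferrante \cite{BFa} lowered the worst-case bound to
$O(n^{4/3}\log^{4/3}n)$. Their proof starts from the predictor of \cite{HKK},
which tracks the orders that remain consistent with the answers, and refines it as
in \cite{JWZZ} to have few errors at every vertex. It then buckets the edges by
degree, peels each bucket to a core rich in four-cycles, and uses the four-cycles
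to infer directions.

Stronger bounds are now known. Khanna, Putterman, and Song \cite{KPS}
independently obtained $O(n\log^4n)$ expected queries in exponential time, and
Mumey \cite{Mumey} matched this in polynomial time.\footnote{Our descriptions of
\cite{KPS} and \cite{Mumey} rely on the accounts in \cite{BFb,DM}.} Daliri and
Mackey \cite{DM} reached the optimal $O(n\log n)$, and Behnezhad and Ferrante
\cite{BFb} reached it in polynomial time. These algorithms make a coarse
prediction, run a protocol that traps most of its errors in a small set of edges,
and place that protocol inside a multilevel recursion. We show that passing
$n^{3/2}$ takes much less than either approach.

\paragraph{Our result:}
We prove the main theorem of \cite{BFa}, with $\log n$ in place of $\log^{4/3}n$.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, on every $n$-vertex instance
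of generalized sorting, makes $O(n^{4/3}\log n)$ queries and outputs the hidden
order with probability at least $1-1/n$.
\end{theorem}
\end{tcolorbox}

The contribution is the proof, since \cite{BFb,Mumey} have better bounds. Two of
its ideas are borrowed. The first is the outer loop of \cite{BFa,KPS}: fix
predictions for some edges, recurse on the others, and finish with \cite{LRSZ}.
The second is to choose a few vertices greedily, each covering many new neighbors,
and to take a union bound over the possible choices. This appears in the error
cover protocol of \cite[Section~4]{BFb}, which adapts \cite{KPS}, and in the
landmarks of \cite[Section~3]{DM}, which adapt \cite{Mumey}. Those are the
arguments closest to ours.

Our new step is to make the greedy choices \emph{inside a random sample that has
already been queried}. The protocols of \cite{BFb,DM} make them in a graph of
guessed directions. They therefore need an initial predictor, a bipartite copy of
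the graph with balanced degrees, a test for vertices with many wrong guesses, and
further adaptive queries to put the chosen vertices in order. A queried sample has
no wrong directions, and any topological order of the answers will do, so all four
components disappear. We also need none of the ingredients of \cite{BFa} listed
above.

\paragraph{Further related work:}
Special graph families have been studied separately, including the nuts-and-bolts
problem \cite{KMS}, random graphs \cite{HKK,KN}, and graphs with few missing edges
\cite{BR}. Hidden partial orders are treated in \cite{JWZZ}. Our bound on wrong
predictions is an instance of Occam's razor \cite{BEHW}, and encoding a structure
by a few vertices with large neighborhoods goes back to Kleitman and Winston
\cite{KW}.

\section{Our Techniques}\label{sec:techniques}

This section is informal and ignores logarithmic factors.

\paragraph{One sample gives $n^{3/2}$.}
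Query $nt$ random edges and let $\sigma$ be any order consistent with the answers.
An order that is wrong on a $\delta$ fraction of the edges survives the sample with
probability at most $e^{-\delta nt}$. There are at most $n^n$ orders, so $\sigma$
is wrong on at most about $m/t$ edges. After repair by \cite{LRSZ} the total cost
is $nt+m/t$, and the best $t$ gives the $\sqrt{mn}$ bound of \cite{KN}.

\paragraph{Two samples give $n^{4/3}$.}
We use an additional sample to cut the number of candidates from $n^n$ to
$n^{n/t}$. Consider the vertices that have at least $t$ in-neighbors in this
sample, and call the first of them in $\sigma$ the \emph{pivot}. In $\sigma$, the
sampled in-neighbors of the pivot come before all of these vertices. Naming the
pivot thus tells us how $\sigma$ directs every edge between the two sets, whether
sampled or not. We predict those edges, discard the sampled edges that leave the
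in-neighbors, and repeat.

Every pivot uses up at least $t$ vertices, so the whole prediction is described by
at most $n/t$ pivots. The same union bound now allows only about $m/t^2$ errors.
The prediction is partial, but it covers a constant fraction of the edges, so we
can recurse on the rest. The cost becomes $nt+m/t^2$, which is $O(n^{4/3})$ for
$t=n^{1/3}$.

\section{Preliminaries}

Logarithms are natural unless a base is shown. We take $n$ to be larger than an
absolute constant, since otherwise we can query every edge. Fix
$t=\lceil n^{1/3}\rceil$. Until the final calculation we use only that
$\log_2(2n)\le t\le n/2$.

An \emph{arc} $(u,v)$ is an edge $\{u,v\}\in E$ directed from its \emph{tail} $u$
to its \emph{head} $v$. It is \emph{wrong} if $v\prec u$. A \emph{prediction} is a
set of arcs, at most one per edge. It may contain cycles.

We need one fact about sampling. Draw elements of a set $F$ uniformly without
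replacement, and fix $C\subseteq F$. For any $j$ specified draws,
\begin{equation}\label{eq:sample}
  \Pr[\text{all $j$ draws lie in $C$}]
  =\binom{|C|}{j}\Big/\binom{|F|}{j}\le\left(\frac{|C|}{|F|}\right)^{j}.
\end{equation}

The repair step is \cite[Theorem~1.1]{LRSZ}. We use it in the following form,
which is proved in \Cref{sec:repair}.

\begin{lemma}[Lu, Ren, Sun, and Zhang]\label{lem:repair}
There is a randomized polynomial-time algorithm $\PredictionSort(G,\Epred)$ that,
given a prediction $\Epred$ for all of $E$, always outputs the hidden order. If
$\Epred$ has $w$ wrong arcs, then with probability at least $1-1/n^2$ it makes at
most $2w+O(n\log n)$ queries.
\end{lemma}

\section{Main Algorithm \texorpdfstring{$\SweepSort$}{SweepSort}}

$\SweepSort$ keeps the set $F$ of edges that have no prediction yet, and shrinks it
with a subroutine $\Sweep$. The two parts of the following guarantee are proved in
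\Cref{sec:accuracy,sec:size}.

\begin{lemma}\label{lem:sweep}
Let $F\subseteq E$ with $|F|\ge 2nt$. In polynomial time and with at most $4nt$
queries, $\Sweep(F)$ returns a prediction $P$ for a subset of $F$. Each of the
following holds with probability at least $1-1/n^2$.
\begin{enumerate}
  \item At most $|F|\log n/t^2$ arcs of $P$ are wrong.
  \item $P$ directs at least $|F|/16$ edges.
\end{enumerate}
\end{lemma}

\begin{algorithm}[H]
\caption{$\SweepSort(G)$}\label{alg:main}
\begin{algorithmic}[1]
  \State $F\gets E$, $\Epred\gets\emptyset$.
  \For{$\lceil 32\log n\rceil$ rounds, stopping early if $|F|<2nt$,}
    \State Add the arcs returned by $\Sweep(F)$ to $\Epred$, and remove their
           edges from $F$.
  \EndFor
  \State Direct the edges left in $F$ arbitrarily and add them to $\Epred$.
  \State \Return $\PredictionSort(G,\Epred)$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
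\caption{$\Sweep(F)$}\label{alg:sweep}
\begin{algorithmic}[1]
  \State Query two independent, uniformly random subsets $A,B\subseteq F$ of size
         $2nt$ each.
  \State Topologically sort these answers to get a total order $\sigma$ on $V$.
  \State $H\gets$ the graph $(V,A)$ with its true directions, $P\gets\emptyset$.
  \While{the set $Y$ of vertices with in-degree at least $t$ in $H$ is nonempty}
    \State Let the \emph{pivot} $s$ be the first vertex of $Y$ in $\sigma$.
    \State $X\gets$ the set of in-neighbors of $s$ in $H$.
    \State Add to $P$ every $(u,v)\in X\times Y$ with $\{u,v\}\in F$.
    \State Delete from $H$ every arc whose tail is in $X$.
  \EndWhile
  \State \Return $P$.
\end{algorithmic}
\end{algorithm}

The analysis rests on three properties that hold for every outcome of the samples.
The first two also show that $P$ is a prediction and that $\Sweep$ runs in
polynomial time.

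\begin{claim}\label{claim:basic}
In $\Sweep(F)$:
\begin{enumerate}
  \item[(a)] Every arc of $P$ agrees with $\sigma$.
  \item[(b)] The loop has at most $n/t$ iterations, even if each pivot is chosen
             from $Y$ arbitrarily.
  \item[(c)] $P$ directs at least half of the edges of $A$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) If $u\in X$ and $v\in Y$, then $u<_\sigma s\le_\sigma v$.

(b) Each set $X$ has at least $t$ vertices. They lose all their outgoing arcs, so
none of them belongs to a later $X$.

(c) Fix a vertex $v$. As long as $v\in Y$, every arc into $v$ that is deleted from
$H$ is added to $P$. The first time that $v\notin Y$, fewer than $t$ arcs into $v$
remain in $H$. Summing over $v$, we see that $P$ misses fewer than $nt=|A|/2$ edges
of $A$.
\end{proof}

\section{Bounding the wrong predictions}\label{sec:accuracy}

The first union bound uses the randomness of $B$.

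\begin{proof}[Proof of \Cref{lem:sweep}, part 1]
Condition on $A$. The loop then depends on $B$ and $\sigma$ only through its
pivots. Call a set of arcs a \emph{candidate} if the loop produces it when the
pivots are chosen from $Y$ in some way. By \Cref{claim:basic}(b), these choices
form a tree of depth at most $n/t$ with at most $n$ children per node. So there are
at most $n^{n/t}$ candidates, and the list of candidates does not depend on $B$.

Fix a candidate with more than $|F|\log n/t^2$ wrong arcs, and let $W$ be the set
of edges of those arcs. By \eqref{eq:sample} with $C=F\setminus W$,
\[
  \Pr[B\cap W=\emptyset]\le\left(1-\frac{|W|}{|F|}\right)^{2nt}
  \le\exp\left(-2nt\cdot\frac{\log n}{t^2}\right)=n^{-2n/t}.
\]
Hence, except with probability $n^{n/t}\cdot n^{-2n/t}\le 1/n^2$, every such
candidate has a wrong arc on an edge of $B$. The output $P$ is a candidate with no
wrong arc on $B$, because it agrees with $\sigma$ by \Cref{claim:basic}(a) and
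$\sigma$ is correct on $B$. It therefore has at most $|F|\log n/t^2$ wrong arcs.
\end{proof}

\section{Existence of many predicted edges}\label{sec:size}

The second union bound uses the randomness of $A$.

\begin{proof}[Proof of \Cref{lem:sweep}, part 2]
Number the iterations $1,2,\dots$; there are fewer than $n$ of them. Let $x(u)$ be
the iteration in which $u\in X$, or $n$ if there is none. Let $y(v)$ be the last
iteration in which $v\in Y$, or $0$ if there is none. Since $Y$ only shrinks,
\[
  P=\{(u,v):\{u,v\}\in F\text{ and }x(u)\le y(v)\}.
\]
There are $n^{2n}$ pairs of functions $x\colon V\to\{1,\dots,n\}$ and
$y\colon V\to\{0,\dots,n-1\}$. So the set of edges directed by $P$ belongs to a
family of at most $n^{2n}$ subsets of $F$ that is fixed before sampling.

Fix a member $C$ of this family with $|C|<|F|/16$. Applying \eqref{eq:sample} to
each choice of $nt$ of the $2nt$ draws of $A$ gives
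\[
  \Pr\bigl[|A\cap C|\ge nt\bigr]\le\binom{2nt}{nt}16^{-nt}\le 4^{-nt}.
\]
Hence, except with probability $n^{2n}4^{-nt}=(n/2^t)^{2n}\le 4^{-n}\le 1/n^2$,
every such $C$ contains less than half of $A$. By \Cref{claim:basic}(c), $P$ then
directs at least $|F|/16$ edges.
\end{proof}

\section{Final algorithm and query bound}

\begin{proof}[Proof of \Cref{thm:main}]
$\SweepSort$ runs in polynomial time, and its output is correct by
\Cref{lem:repair}. Each subroutine call uses fresh randomness, so its guarantee
applies conditionally on the earlier calls. All the guarantees of
\Cref{lem:repair,lem:sweep} therefore hold together, except with probability
$(2\lceil32\log n\rceil+1)/n^2\le 1/n$. Suppose that they do.

Each round multiplies $|F|$ by at most $15/16$. Since
$m(15/16)^{32\log n}\le m/n^2<1$, the loop ends with $|F|<2nt$. The sets passed to
$\Sweep$ have total size at most $16m$, so the number of wrong arcs in $\Epred$ is
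\[
  w\le\frac{16m\log n}{t^2}+2nt.
\]
The total number of queries is at most
\begin{equation}\label{eq:total}
  4nt\lceil32\log n\rceil+2w+O(n\log n)
  =O\left(\Bigl(nt+\frac{m}{t^2}\Bigr)\log n\right).
\end{equation}
This is $O(n^{4/3}\log n)$, because $m\le n^2$ and $t=\lceil n^{1/3}\rceil$. To
make the bound hold on every run, we abort if it is about to be exceeded. This
happens only when one of the guarantees fails.
\end{proof}

For sparser graphs, taking $t=\lceil\max\{(m/n)^{1/3},\log_2(2n)\}\rceil$ in
\eqref{eq:total} gives $O(m^{1/3}n^{2/3}\log n+n\log^2n)$ queries.

\begin{thebibliography}{BEHW87}

\bibitem[BEHW87]{BEHW}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth.
Occam's razor.
\emph{Information Processing Letters} 24(6):377--380, 1987.

\bibitem[BF26a]{BFa}
S.~Behnezhad and S.~Ferrante.
Generalized sorting via four-cycles.
arXiv:2611.06745, 2026.

\bibitem[BF26b]{BFb}
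S.~Behnezhad and S.~Ferrante.
Optimal generalized sorting in polynomial time.
arXiv:2612.27929, 2026.

\bibitem[BR16]{BR}
I.~Banerjee and D.~Richards.
Sorting under forbidden comparisons.
In \emph{SWAT}, 2016.

\bibitem[DM26]{DM}
M.~Daliri and L.~Mackey.
Optimal generalized sorting.
arXiv:2612.06291, 2026.

\bibitem[HKK11]{HKK}
Z.~Huang, S.~Kannan, and S.~Khanna.
Algorithms for the generalized sorting problem.
In \emph{FOCS}, pages 738--747, 2011.

\bibitem[JWZZ24]{JWZZ}
S.~H.-C. Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang.
Algorithms for the generalized poset sorting problem.
In \emph{ICALP}, 2024. arXiv:2304.01623.

\bibitem[KMS98]{KMS}
J.~Koml\'os, Y.~Ma, and E.~Szemer\'edi.
Matching nuts and bolts in $O(n\log n)$ time.
\emph{SIAM Journal on Discrete Mathematics} 11(3):347--372, 1998.

\bibitem[KN21]{KN}
W.~Kuszmaul and S.~Narayanan.
Stochastic and worst-case generalized sorting revisited.
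In \emph{FOCS}, 2021. arXiv:2111.07222.

\bibitem[KPS26]{KPS}
Khanna, Putterman, and Song, 2026. As cited in \cite{BFb,DM}.

\bibitem[KW82]{KW}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Mathematics} 41(2):167--172, 1982.

\bibitem[LRSZ21]{LRSZ}
P.~Lu, X.~Ren, E.~Sun, and Y.~Zhang.
Generalized sorting with predictions.
In \emph{SOSA}, 2021. arXiv:2011.00172.

\bibitem[Mum26]{Mumey}
Mumey, 2026. As cited in \cite{DM}.

\end{thebibliography}

\appendix
\section{\texorpdfstring{$\PredictionSort$}{PredictionSort} algorithm and analysis}
\label{sec:repair}

The algorithm and argument below are due to \cite[Section~3]{LRSZ}, and are included
for completeness. As in \cite[Section~2.1]{DM}, we treat their two kinds of
certificate together, using one random ranking of pairs.

\begin{proof}[Proof of \Cref{lem:repair}]
Let $L(v)$ start as the set of predicted in-neighbors of $v$, and let
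$T(v)=\{u\in L(v):u\prec v\}$. We remove $u$ from $L(v)$ whenever a query shows
$v\prec u$, so $T(v)\subseteq L(v)$ at all times. Answers are stored, and no edge
is queried twice.

The algorithm grows a set $S$, initially empty, of vertices $v$ for which it knows
$T(v)$. In particular it knows the direction of every edge in $G[S]$. A pair
$(a,b)\in V^2$ is \emph{closed} if $a,b\in S$ and one reaches the other by a
directed path in $G[S]$, possibly of length zero. Otherwise the pair is
\emph{open}. A vertex $v\notin S$ is \emph{ready} if $T(v)^2$ has no open pair. The
$\prec$-first vertex outside $S$ is ready, because the vertices before it form a
directed path in $G[S]$.

\paragraph{Algorithm.}
Rank $V^2$ uniformly at random, once. To test whether $v$ is ready, take the
first-ranked open pair $(a,b)$ in $L(v)^2$ and query $\{a,v\}$ and $\{b,v\}$. If
both predictions are correct, then $v$ is not ready, and we call $(a,b)$ a
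\emph{certificate} for $v$. Otherwise $L(v)$ shrinks and we repeat. If $L(v)^2$ has
no open pair, then $v$ is ready. In that case we know the true order of $L(v)$, and
binary search finds its initial segment $T(v)$.

Test the vertices outside $S$ in a fixed order, add the first ready one to $S$, and
start over. After at most $n^2$ tests we have $S=V$, and a topological sort gives
the hidden order. The running time is polynomial.

\paragraph{Queries.}
The steps that shrink some $L(v)$ cost at most $2w$ queries in total, and the binary
searches cost $O(n\log n)$. The remaining cost is at most two queries for each
distinct certificate of each vertex.

Readiness depends only on $S$, $\Epred$, and $\prec$, so the order in which vertices
enter $S$ does not depend on the random ranking. Also, a closed pair stays closed.
For a fixed $v$, we can therefore list $T(v)^2$ as $z_1,\dots,z_N$, independently of
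the ranking, so that its open pairs always form a prefix of the list. Here $N<n^2$.
The pair $z_j$ can be a certificate for $v$ only if it is ranked first among
$z_1,\dots,z_j$. This event has probability $1/j$ whatever the relative ranking of
$z_1,\dots,z_{j-1}$, so these $N$ events are independent. The number $Z$ of them
that occur satisfies
\[
  \mathbb E\bigl[2^Z\bigr]=\prod_{j=1}^N\Bigl(1+\frac1j\Bigr)=N+1\le n^2.
\]
Markov's inequality gives $\Pr[Z\ge5\log_2n]\le 1/n^3$. By a union bound over $v$,
with probability at least $1-1/n^2$ the certificates cost at most $10n\log_2n$
queries.
\end{proof}

\end{document}
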